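\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{fact}[equation]{Fact}
\newtheorem{cor}[equation]{Corollary}

\title{\Large Borsuk-Ulam Theorems for Theta-Deformed Spheres\\ with Arbitrary Sign Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

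\begin{document}
\maketitle

\begin{abstract}
We allow the presentation of a $\theta$-deformed sphere to contain any number of self-adjoint generators, with any pattern of commutation and anticommutation. The resulting algebra has the $K$-theory of a wedge of spheres, whose dimension is given by a rank over $\F_2$. Antipodally equivariant homomorphisms cannot raise this dimension, and those which preserve it have odd total degree. For the $\theta$-deformed even spheres and Passer's anticommuting analogues, we determine exactly which degrees occur.
\end{abstract}

\section{Introduction}\label{sec:intro}

The $\theta$-deformed spheres (\cite{na97}, \cite{co01}) are presented by normal generators that commute up to phases, together with one central self-adjoint generator in even dimension. Passer proved in \cite{pa16} that a Borsuk-Ulam theorem survives when that generator anticommutes with all the others. We study every presentation of this kind.

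\begin{defn}\label{def:sphere}
Let $n,m\geq 0$ with $n+m\geq 1$. Let $\rho$ be a self-adjoint matrix of size $n+m$ with unimodular entries, such that $\rho_{jj}=1$, and $\rho_{jk}=\pm1$ whenever $j>n$ or $k>n$. The associated \textit{twisted sphere} is
\begin{equation*}
A=C^*\Big(y_1,\ldots,y_{n+m}\ \Big|\ y_jy_j^*=y_j^*y_j,\ \ y_j=y_j^*\textrm{ for }j>n,\ \ y_ky_j=\rho_{jk}y_jy_k,\ \ \sum y_j^*y_j=1\Big).
\end{equation*}
We write $z_j=y_j$ for $j\leq n$ and $x_k=y_{n+k}$, and we call $d(A)=2n+m-1$ the \textit{dimension} of $A$. The \textit{antipodal map} is the automorphism $\alpha$ with $\alpha(y_j)=-y_j$.
\end{defn}

For $m=0$ this is the odd sphere $C(\Sp^{2n-1}_\rho)$. For $m=1$ we write $x=x_1$. We then recover the even sphere $C(\Sp^{2n}_\rho)$ if $x$ is central, and the algebra $\fR^{2n}_\rho$ of \cite{pa16} if $x$ anticommutes with every $z_j$. In these three symbols the subscript only records the phases among the $z_j$.

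Homomorphisms between unital algebras are unital $*$-homomorphisms unless we say otherwise, and equivariance of maps between twisted spheres refers to $\alpha$. We put $\tK_0(A)=K_0(A)/\Z[1]$ and $\tK_1(A)=K_1(A)$, with subscripts read modulo $2$.

\begin{thm}[Passer, \cite{pa16}]\label{thm:passer}
Suppose each of $A$ and $B$ has the form $C(\Sp^{2n}_\rho)$ or $\fR^{2n}_\rho$, for the same $n$. Then $\tK_0(A)\cong\tK_0(B)\cong\Z$, and every equivariant homomorphism $A\to B$ is nonzero on $\tK_0$.
\end{thm}

In odd dimension it is known that an equivariant map between $\theta$-deformed spheres has odd degree (\cite{pa15a}). Later work treats other rotation actions and equivariant dimensions of $\theta$-deformed spheres (\cite{ch18}, \cite{ch24}), as well as maps from an algebra into its own twisted suspension (\cite{pa15b}, \cite{pa16b}).

For general twisted spheres, the obvious Borsuk-Ulam statement is false. If $n=0$ and the $x_k$ anticommute pairwise, then $x_1+\ldots+x_m$ is an odd self-adjoint unitary, so $C(\Sp^0)$ maps equivariantly into twisted spheres of every dimension (compare \cite{pa15b}). The dimension must therefore be corrected.

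\begin{defn}
Let $L$ be the $m\times m$ matrix over $\F_2$ in which $L_{kl}=1$ exactly when $k=l$ or $\rho_{n+k,n+l}=-1$. Put $\kappa(A)=\dim\ker L$. The \textit{effective dimension} of $A$ is
\begin{equation*}
e(A)=d(A)-\kappa(A)=2n+\rank L-1 .
\end{equation*}
\end{defn}

\begin{thm}\label{thm:main}
Every twisted sphere $A$ satisfies $\tK_{e(A)+1}(A)=0$, while $\tK_{e(A)}(A)$ is free abelian on $2^{\kappa(A)}$ Bott classes, constructed in Section \ref{sec:gen}. If $\Phi:A\to B$ is an equivariant homomorphism of twisted spheres, then the following hold.
\begin{enumerate}
\item $e(A)\geq e(B)$.
\item If $e(A)=e(B)$, then every column of the matrix of $\Phi_*$ in the Bott bases has odd sum.
\end{enumerate}
\end{thm}

Thus $A$ has the $K$-theory of a sphere exactly when $L$ is invertible, and an equivariant map between two such algebras of equal dimension has odd degree. The matrix $L$ is always invertible when $m=1$. So ``nonzero'' in Theorem \ref{thm:passer} may be replaced by ``odd,'' and $x$ may anticommute with any subset of the $z_j$. In the original setting we also obtain the optimal statement.

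\begin{thm}\label{thm:table}
Fix $n\geq1$. As $\rho$ and $\omega$ range over all parameter matrices, the degrees on $\tK_0\cong\Z$ of equivariant homomorphisms are exactly the following.
\begin{equation*}
\begin{array}{ll}
C(\Sp^{2n}_\rho)\to C(\Sp^{2n}_\omega): & \textrm{all odd integers}\\[3pt]
\fR^{2n}_\rho\to\fR^{2n}_\omega: & \pm1\\[3pt]
C(\Sp^{2n}_\rho)\to\fR^{2n}_\omega: & \textrm{no equivariant map exists}\\[3pt]
\fR^{2n}_\rho\to C(\Sp^{2n}_\omega): & \textrm{all odd integers if }n\geq2,\textrm{ and no equivariant map exists if }n=1
\end{array}
\end{equation*}
\end{thm}

Corollary \ref{cor:all} extends this list to mixed sign patterns with $m=1$, apart from one case which we leave open.

Several of our tools are borrowed. Fixed point models and twisted Clifford algebras for $\theta$-deformations appear in \cite{co02}. Equivariant $K$-theory of real vector spaces is computed through Clifford algebras in \cite{ka05} and \cite{ec09}, and the use of Euler classes to constrain degrees goes back to \cite{at69}. Higashitani and Ueyama (\cite{hi19}) count Cohen-Macaulay modules over skew quadrics by a closely related nullity over $\F_2$, and Lemma \ref{lem:clifford} is a counterpart of their count.

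\section{Generators}\label{sec:gen}

Fix a twisted sphere $A$, and write $e=e(A)$, $\kappa=\kappa(A)$, and $h=\lfloor e/2\rfloor$. The group $G=\T^n\times\{\pm1\}^m$ acts coordinatewise on $V=\C^n\oplus\R^m$. Let $T$ be the twisted group $C^*$-algebra of $\widehat G=\Z^n\times\Z_2^m$ generated by unitaries $u_j$ with
\begin{equation*}
u_ku_j=\rho_{jk}u_ju_k,\qquad u_j^2=1\ \textrm{ for }j>n .
\end{equation*}
An element $\lambda\in G$ acts on $T$ by $u_j\mapsto\lambda_ju_j$. The spectral subspace of $\gamma\in\widehat G$ is spanned by one unitary monomial $u^\gamma$. For a $G$-space $X$, let $C(X,T)^G$ denote the algebra of continuous $G$-equivariant functions $X\to T$.

\begin{lem}\label{lem:model}
Let $S(V)$ be the unit sphere of $V$. Sending $y_j$ to the function $v\mapsto v_ju_j$ defines an isomorphism $A\cong C(S(V),T)^G$, under which $\alpha(f)(v)=f(-v)$.
\end{lem}
\begin{proof}
These functions satisfy the relations. Averaging over $G$ shows that the target is densely spanned by the products of $u^\gamma$ with monomials in $v,\overline v$ of weight $\gamma$. Each such product is in the range, so the map is surjective.

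The Fuglede-Putnam theorem gives $y_ky_j^*=\overline{\rho_{jk}}\,y_j^*y_k$ in $A$. Hence the fixed point algebra of the gauge action $y_j\mapsto\lambda_jy_j$ is generated by the commuting positive elements $y_j^*y_j$, which sum to $1$. The map is injective on this subalgebra, since $v\mapsto(|v_j|^2)_j$ sends $S(V)$ onto the whole simplex. It intertwines the gauge action with translation of functions, and averaging over $G$ is faithful, so it is injective on $A$.
\end{proof}

In particular, adjoining a central self-adjoint generator to the presentation produces
\begin{equation*}
\Sigma A=\{f\in C([0,\pi],A):f(0),f(\pi)\in\C\},\qquad \alpha(f)(s)=\alpha(f(\pi-s)).
\end{equation*}
Its generators are $\cos s$ and the $(\sin s)y_j$, and it has $\kappa(\Sigma A)=\kappa$ and $e(\Sigma A)=e+1$. The class $[1]\in K_0(A)$ has infinite order, as $A$ has a character sending $y_1$ to $1$ and the other generators to $0$. The six term sequence for $0\to SA\to\Sigma A\to\C^2\to0$ therefore gives natural isomorphisms
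\begin{equation}\label{eq:susp}
\tK_i(A)\cong\tK_{i+1}(\Sigma A),
\end{equation}
induced by the inclusion of $SA=C_0((0,\pi),A)$. The class of a projection $P$ corresponds to that of the unitary $\exp(2isP)$, or equivalently to that of $\cos s+i(\sin s)(2P-I)$.

Let $\Cl(V)$ be the complex Clifford algebra of the real space $V$, with $v=v^*$ and $v^2=|v|^2$. Write its vectors as
\begin{equation*}
v=\sum_{j\leq n}(v_jc_j+\overline{v_j}c_j^*)+\sum_{j>n}v_jc_j ,
\end{equation*}
so that $\lambda\in G$ acts by $c_j\mapsto\lambda_jc_j$. Grade $T$ trivially, and put $\cC=(\Cl(V)\otimes T)^G$. The algebra $\Cl(V)$ has a basis of monomials in the $c_j$ and $c_j^*$, all of which are eigenvectors for $G$. It follows that $\cC$ is generated by the odd elements $a_j=c_j\otimes u_j^*$, that $\dim\cC=2^{2n+m}$, and that multiplication $\cC\otimes T\to\Cl(V)\otimes T$ is a linear bijection.

\begin{lem}\label{lem:clifford}
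If $e=2h+1$, then $\cC$ is a direct sum of $2^\kappa$ copies of $M_{2^{h+1}}(\C)$. Its grading is conjugation by a self-adjoint unitary that has trace zero in each summand.
\end{lem}
\begin{proof}
For $j\leq n$ we have $a_j^2=0$ and $a_ja_j^*+a_j^*a_j=1$, and for $j>n$ the element $a_j$ is a self-adjoint unitary. For $j\neq k$,
\begin{equation*}
a_ka_j=-\rho_{jk}a_ja_k,\qquad a_ka_j^*=-\overline{\rho_{jk}}\,a_j^*a_k .
\end{equation*}
So for $j\leq n$ the projection $\nu_j=a_j^*a_j$ commutes with every $a_k$, $k\neq j$. Make the Jordan-Wigner substitution
\begin{equation*}
a_k'=a_k\prod_{j<k,\ j\leq n}(1-\nu_j-\rho_{jk}\nu_j).
\end{equation*}
The $a_k'$ still generate $\cC$. For $j\leq n$, the element $a_j'$ generates a unital copy of $M_2(\C)$ which commutes with all the other $a_k'$. Thus $\cC\cong M_{2^n}(\C)\otimes\cC'$, where $\cC'$ has dimension $2^m$ and is generated by the self-adjoint unitaries $a'_{n+1},\ldots,a'_{n+m}$.

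The monomials of $\cC'$ indexed by $\xi,\eta\in\F_2^m$ commute up to the sign $(-1)^{\xi^tL'\eta}$, where $L'=L+\mathbf{1}\mathbf{1}^t$ and $\mathbf 1$ is the vector of all ones. The form $L'$ is alternating, so its rank is an even number $2r$. A symplectic basis shows that $\cC'$ is a sum of $2^{m-2r}$ copies of $M_{2^r}(\C)$, with center spanned by the monomials indexed by $\ker L'$.

Since $\xi^tL\xi=\mathbf 1^t\xi$, we have $\ker L=\{\xi\in\ker L':\mathbf 1^t\xi=0\}$. The ranks of $L$ and $L'$ therefore differ by at most one. Both are even, because $\rank L=e+1-2n$, so $\ker L'=\ker L$. This gives $m-2r=\kappa$ and $n+r=h+1$. It also shows that every central monomial has even length. The grading then preserves each simple summand of $\cC$, so it is implemented by a self-adjoint unitary. Finally, $\cC$ contains an odd unitary ($a_1+a_1^*$ if $n\geq1$, and $a_1$ otherwise), which exchanges the two eigenspaces in each summand.
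\end{proof}

We use Kasparov's equivariant Bott periodicity (\cite{ka81}, Section 5) in the following form.

\begin{thm}[Kasparov]\label{thm:kasparov}
Let a compact metrizable group $\Gamma$ act orthogonally on $V$, and let $T$ be a separable, unital, trivially graded $\Gamma$-$C^*$-algebra. There is an $R(\Gamma)$-linear isomorphism
\begin{equation*}
KK^\Gamma_*(\C,\Cl(V)\otimes T)\cong K^\Gamma_*(C_0(V)\otimes T).
\end{equation*}
It sends the class of a graded, equivariant, finitely generated projective module $E^0\oplus E^1$ to its Atiyah-Bott-Shapiro difference element. That element consists of the $T$-modules $E^0$ and $E^1$, constant over $V$ and identified over $v\neq0$ through multiplication by $v$.
\end{thm}

Let $CA=\{f\in C([0,1],A):f(0)\in\C\}$, and let $J$ be the kernel of evaluation at $1$. Lemma \ref{lem:model} identifies $J$ with $(C_0(V)\otimes T)^G$. Since $CA$ is homotopy equivalent to $\C$ and $[1]\in K_0(A)$ has infinite order, the boundary maps are isomorphisms
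\begin{equation}\label{eq:boundary}
K_1(A)\cong K_0(J),\qquad \tK_0(A)\cong K_1(J).
\end{equation}

Write $R(\Z_2)=\Z\oplus\Z\tau$, where $\tau$ is the sign representation. A unitary $U\in M_N(A)$ is \textit{odd} if $\alpha(U)=-U$. Such a $U$ is an equivariant isomorphism from $A^N$ to $\tau\otimes A^N$. Together with the modules $(CA)^N$ and $\tau\otimes(CA)^N$, it defines a difference element $\delta(U)\in K_0^{\Z_2}(J)$. When the action is forgotten, $\delta(U)$ becomes the image of $[U]$ under (\ref{eq:boundary}), up to a fixed sign. We call a matrix over $A$ \textit{linear} if its entries are linear combinations of the $y_j$ and $y_j^*$.

\begin{prop}\label{prop:odd}
Suppose $e=2h+1$. Then $\tK_0(A)=0$, and there are linear unitaries $Z_1,\ldots,Z_{2^\kappa}$ of size $2^h$ such that the $[Z_i]$ form a basis of $K_1(A)$ and the $\delta(Z_i)$ form an $R(\Z_2)$-basis of $K_0^{\Z_2}(J)$.
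\end{prop}
\begin{proof}
Let $H$ be either the trivial group or $\Z_2$, acting on $V$ by $\pm1$ and trivially on $T$. Let $D$ be $\Cl(V)$ or $C_0(V)$. The unitary multipliers $1\otimes u^\gamma$ of $D\otimes T$ are even and $H$-invariant, and they realize every character of $G$. The action of $G$ is therefore saturated. So taking $G$-fixed vectors is an equivalence from $(G\times H)$-equivariant Hilbert modules over $D\otimes T$ to $H$-equivariant Hilbert modules over $(D\otimes T)^G$, with inverse given by extension of scalars. Applying this to both sides of Theorem \ref{thm:kasparov}, with $\Gamma=G\times H$, gives an $R(H)$-linear isomorphism
\begin{equation}\label{eq:thom}
KK^H_*(\C,\cC)\cong K^H_*(J).
\end{equation}

Let $W_1,\ldots,W_{2^\kappa}$ be the simple right $\cC$-modules. By Lemma \ref{lem:clifford} they are graded, with both parts of dimension $2^h$. The group $\Z_2$ acts on $\cC$ by the grading, so we let it act on $W_i$ by the grading operator. These modules give a graded, $H$-equivariant Morita equivalence between $\cC$ and $\C^{2^\kappa}$. Hence the left side of (\ref{eq:thom}) vanishes in degree $1$, and in degree $0$ it is free over $R(H)$ on the classes $[W_i]$.

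Extension of scalars turns $W_i$ into $W_i\otimes T$. As $c_j=a_ju_j$, multiplication by $v$ on this module is
\begin{equation*}
w\otimes t\ \mapsto\ \sum_{j\leq n}\big(wa_j\otimes v_ju_jt+wa_j^*\otimes\overline{v_j}u_j^*t\big)+\sum_{j>n}wa_j\otimes v_ju_jt .
\end{equation*}
For $|v|=1$ this is a self-adjoint unitary which reverses the grading. By Lemma \ref{lem:model}, its block from $W_i^0\otimes T$ to $W_i^1\otimes T$ is a linear unitary $Z_i\in M_{2^h}(A)$. So (\ref{eq:thom}) sends $[W_i]$ to $\delta(Z_i)$. The case $H=\Z_2$ proves the last claim, and the case of trivial $H$ proves the others, by (\ref{eq:boundary}).
\end{proof}

\begin{cor}\label{cor:even}
Suppose $e=2h$. Then $K_1(A)=0$, and there are linear self-adjoint unitaries $F_1,\ldots,F_{2^\kappa}$ of size $2^h$ such that the projections $P_i=\frac12(I+F_i)$ form a basis of $\tK_0(A)$. Under (\ref{eq:susp}) they correspond to the classes $[Z_i]$ of $\Sigma A$.
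\end{cor}
\begin{proof}
Apply Proposition \ref{prop:odd} to $\Sigma A$. The matrix $Z_i(0)$ is a unitary with scalar entries, and multiplying by its inverse does not change the $K_1$ class. We may thus write $Z_i(s)=\cos s+i(\sin s)F_i$, with $F_i$ linear over $A$. Unitarity at $s=\pi/2$ and $s=\pi/4$ shows that $F_i$ is unitary and self-adjoint. Now use (\ref{eq:susp}).
\end{proof}

The \textit{Bott classes} $\beta_1,\ldots,\beta_{2^\kappa}\in\tK_e(A)$ are the $[Z_i]$ if $e$ is odd, and the $[P_i]$ if $e$ is even.

\section{Parity}\label{sec:parity}

Linear matrices are odd, so $\alpha(Z_i)=-Z_i$ and $\alpha(P_i)=I-P_i$. As in \cite{pa15a} and \cite{pa16}, we study all matrices with these symmetries. Their sizes turn out to determine the parity of their classes.

\begin{thm}\label{thm:parity}
Let $A$ be a twisted sphere, with $e=e(A)$ and $h=\lfloor e/2\rfloor$. Let $Q\in M_N(A)$ be an odd unitary if $e$ is odd, or a projection with $\alpha(Q)=I-Q$ if $e$ is even. Write $[Q]=\sum d_i\beta_i$ in $\tK_e(A)$. Then $2^h$ divides $N$, and
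\begin{equation*}
\sum_i d_i\equiv\frac{N}{2^h}\pmod 2 .
\end{equation*}
\end{thm}
\begin{proof}
Suppose $e$ is odd. By Proposition \ref{prop:odd}, there are integers $k_i$ and $l_i$ with
\begin{equation*}
\delta(Q)=\sum_i(k_i+l_i\tau)\,\delta(Z_i).
\end{equation*}
Forgetting the action gives $d_i=k_i+l_i$. On the other hand, evaluation at the origin is an equivariant map $J\to\C$. It sends $\delta(Q)$ to $N(1-\tau)$ and $\delta(Z_i)$ to $2^h(1-\tau)$. Since $\tau(1-\tau)=-(1-\tau)$, we find $N=2^h\sum(k_i-l_i)$, which proves the claim.

If $e$ is even, apply the odd case to the odd unitary $\cos s+i(\sin s)(2Q-I)$ over $\Sigma A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $K$-groups were computed in Section \ref{sec:gen}. If $e(A)=e(B)$, then $\Phi(Z_i)$ or $\Phi(P_i)$ satisfies the hypothesis of Theorem \ref{thm:parity} over $B$, with $N=2^h$. This proves (2).

Suppose $k=e(B)-e(A)$ were positive. Repeated evaluation at $s=\pi/2$ is an equivariant map $\Sigma^kA\to A$. It is homotopic to a character, so it vanishes on reduced $K$-theory. Its composition with $\Phi$ contradicts (2), since $e(\Sigma^kA)=e(B)$.
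\end{proof}

The inequality in Theorem \ref{thm:main} is sharp for every $A$, in the following sense.

\begin{cor}
The number $e(A)$ is the largest dimension of a twisted sphere $B$ which has $\kappa(B)=0$ and admits an equivariant homomorphism $A\to B$.
\end{cor}
\begin{proof}
Any such $B$ has $d(B)=e(B)\leq e(A)$. Conversely, the symmetric matrix $L$ has an invertible principal submatrix of size $\rank L$. Setting the remaining $x_k$ equal to zero gives a quotient $B$ with $\kappa(B)=0$ and $d(B)=e(A)$.
\end{proof}

\section{Obstructions}\label{sec:obs}

From now on $m=1$ and $n\geq1$, so $e=2n$ and $\tK_0\cong\Z$. We say $A$ has \textit{type} $p$ if, after reordering, $x$ commutes with $z_1,\ldots,z_p$ and anticommutes with $z_{p+1},\ldots,z_n$. Thus $\fR^{2n}_\rho$ has type $0$, and $C(\Sp^{2n}_\rho)$ has type $n$.

A linear self-adjoint matrix over $A$ has the form
\begin{equation*}
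F=\sum_{j=1}^n(b_j\otimes z_j+b_j^*\otimes z_j^*)+g\otimes x
\end{equation*}
for scalar matrices $b_j$ and $g=g^*$. Ordered quadratic monomials are linearly independent by Lemma \ref{lem:model}. So $F^2=I$ holds exactly when
\begin{equation}\label{eq:car}
b_j^2=0,\quad b_jb_j^*+b_j^*b_j=I,\quad b_jb_k=-\rho_{jk}b_kb_j,\quad b_j^*b_k=-\overline{\rho_{jk}}\,b_kb_j^*\quad(j\neq k),
\end{equation}
and $g$ is a unitary which anticommutes with $b_1,\ldots,b_p$ and commutes with $b_{p+1},\ldots,b_n$.

The matrices $s_j=2b_j^*b_j-I$ are commuting self-adjoint unitaries, and $s_j$ anticommutes with $b_j$ and commutes with the other $b_k$. The $2^n$ ordered products of distinct $b_j^*$ carry $\bigcap\ker b_j$ isometrically onto the $2^n$ joint eigenspaces of the $s_j$, and (\ref{eq:car}) determines how each $b_j$ acts on these spaces. Hence every solution of (\ref{eq:car}) is a multiple of a unique irreducible solution, which has size $2^n$. For that solution, Schur's lemma forces $g=\pm s_1\cdots s_p$. Changing the sign of $g$ replaces $F$ with the conjugate of $-F$ by $s_1\cdots s_n$.

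Let $F_A$ be given by the irreducible solution and $g=s_1\cdots s_p$, and let $P_A=\frac12(I+F_A)$. By Corollary \ref{cor:even}, $[P_A]$ generates $\tK_0(A)$. We define the \textit{degree} of a homomorphism $\Phi:A\to B$ by $\Phi_*[P_A]=\deg(\Phi)[P_B]$. The antipodal map has degree $-1$.

\vspace{.1in}
\noindent\textit{Remark.} In type $0$ we have $g=I$. It follows that the ranks of a projection over $\fR^{2n}_\rho$ at the two characters $x=\pm1$ always differ by a multiple of $2^n$. This point was left undecided in Section 3 of \cite{pa16}.
\vspace{.1in}

We will compute classes over commutative spheres with a standard fact from \cite{at64}.

\begin{fact}\label{fact:abs}
Let $\sigma_1,\ldots,\sigma_{2k+1}\in M_N(\C)$ be anticommuting self-adjoint unitaries whose product is a scalar. Then the projection $\eta\mapsto\frac12(I+\sum\eta_j\sigma_j)$ represents $N/2^k$ times a generator of $\tK_0(C(\Sp^{2k}))$.
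\end{fact}

\begin{lem}\label{lem:detect}
Let $B$ have type $q$ and parameter matrix $\omega$, and suppose $\omega_{jk}$ is a root of unity for all $j,k\leq q$. Then for some $r$ there is a homomorphism $\pi:B\to M_r(C(\Sp^{2q}))$ such that $\pi(P_B)$ represents $2^{n-q}r$ times a generator of $\tK_0(C(\Sp^{2q}))$. If $q\leq1$, we may take $r=1$.
\end{lem}
\begin{proof}
Tensor products of clock and shift matrices give unitaries $w_1,\ldots,w_q\in M_r(\C)$ with $w_kw_j=\omega_{jk}w_jw_k$. In coordinates $(\zeta,\eta)\in\C^q\oplus\R$, put $\pi(z_j)=\zeta_jw_j$ for $j\leq q$, $\pi(z_j)=0$ for $j>q$, and $\pi(x)=\eta I_r$. Then $\pi(F_B)$ is linear in the $2q+1$ real coordinates and squares to $I$, so its coefficients are anticommuting self-adjoint unitaries. The two coefficients belonging to $\zeta_j$ have product $is_j\otimes I_r$. The product of all of them is therefore $i^qs_1\cdots s_qg\otimes I_r=i^qI$, and Fact \ref{fact:abs} applies.
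\end{proof}

The next lemma adapts the vanishing of lower Chern characters in \cite{co01} and \cite{co02} to maps which need not be smooth. See \cite{hi26} for related obstructions with commutative domain.

\begin{lem}\label{lem:vanish}
Let $A$ have type $p$, and let $0\leq k<p$. For every homomorphism $\psi:A\to M_r(C(\Sp^{2k}))$, the class of $\psi(P_A)$ in $\tK_0(C(\Sp^{2k}))$ is zero.
\end{lem}
\begin{proof}
We first claim that every word $w$ of length $2k+1$ in the letters $b_j,b_j^*,g$ has trace zero. Conjugating by $\exp(its_j)$ shows this unless $b_j$ and $b_j^*$ occur equally often for each $j$. In the remaining case, $g$ occurs an odd number of times and at most $k$ indices occur. Choose $j\leq p$ which does not occur. When $b_j$ or $b_j^*$ is moved past $w$, the phases from $b_l$ and $b_l^*$ cancel, while the letters $g$ contribute $-1$. So the unitary $b_j+b_j^*$ anticommutes with $w$, proving the claim.

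On the real vector space of tuples $(X_1,\ldots,X_n,X)$ of $r\times r$ matrices with $X=X^*$, consider the function
\begin{equation*}
\mathcal F=\sum_j(b_j\otimes X_j+b_j^*\otimes X_j^*)+g\otimes X .
\end{equation*}
By the claim, the differential form $\Tr(\mathcal F(d\mathcal F)^{2k})$ is identically zero. If $k=0$, this says that $\psi(P_A)$ has the same rank at both points of $\Sp^0$, and we are done.

Suppose $k\geq1$. The tuples which satisfy the relations of $A$ form a compact real algebraic set $Y$, and $\psi$ is a continuous map $\Sp^{2k}\to Y$. By the theorem of Ohmoto and Shiota (\cite{oh17}), $Y$ has a triangulation which is $C^1$ on each closed simplex. After simplicial approximation, we may thus assume that $\psi$ is $C^1$ on each simplex of a smooth triangulation of $\Sp^{2k}$. Then $\mathcal F\circ\psi$ is a piecewise $C^1$ cycle in a Grassmannian, viewed as a manifold of self-adjoint unitaries $F$. There the Chern character of the tautological bundle in degree $2k$ is represented by a constant multiple of $\Tr(F(dF)^{2k})$. Its integral over our cycle is zero, and this integral determines the class in $\tK_0(C(\Sp^{2k}))$.
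\end{proof}

\begin{thm}\label{thm:obstruct}
Let $A$ and $B$ have dimension $2n$ and types $p$ and $q$, and let $\omega$ be the parameter matrix of $B$. Suppose $\Phi:A\to B$ is equivariant.
\begin{enumerate}
\item If $\omega_{jk}$ is a root of unity for all $j,k\leq q$, which is automatic for $q\leq1$, then $p\leq q$.
\item $(p,q)\neq(0,1)$.
\item If $p=q=0$, then $\deg\Phi=\pm1$.
\end{enumerate}
\end{thm}
\begin{proof}
The degree is odd by Theorem \ref{thm:main}. So in each case the map $\pi$ of Lemma \ref{lem:detect} exists, and $\pi\Phi(P_A)$ has nonzero reduced class. Lemma \ref{lem:vanish} now gives (1).

Suppose $(p,q)=(0,1)$, and take $r=1$. Every character $\chi$ of $A$ has $\chi(x)\chi(z_j)=0$ for all $j$, so $\chi(x)\in\{0,\pm1\}$. Then $\pi\Phi(x)$ is an odd continuous function on $\Sp^2$ with values in $\{0,\pm1\}$, and it must vanish. Hence $\pi\Phi$ factors through $C(\Sp^{2n-1}_\rho)$. This algebra has $\tK_0=0$, a contradiction.

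Suppose $p=q=0$. Let $\chi_\pm$ be the characters of $B$ with $\chi_\pm(x)=\pm1$, and put $\chi=\chi_+\Phi$, so that $\chi_-\Phi=\chi\alpha$. The ranks of $\chi_\pm(P_B)$ are $2^n$ and $0$. Therefore
\begin{equation*}
2^n\deg\Phi=\rank\chi(P_A)-\rank\chi(I-P_A)=\Tr\chi(F_A)=2^n\chi(x).
\end{equation*}
Since $|\chi(x)|\leq1$ and the degree is odd, (3) follows.
\end{proof}

\section{Constructions}\label{sec:con}

The main task is to map an algebra with anticommutation into a $\theta$-deformed even sphere. Until the end of the proof of Theorem \ref{thm:exist}, let $A$ be the algebra of type $p<n$ in which the $z_j$ commute with each other. Each $\zeta\in\Sp^{2n-1}$ gives a character $\chi_\zeta$ with $\chi_\zeta(z_j)=\zeta_j$ and $\chi_\zeta(x)=0$. We take $(1,0,\ldots,0)$ as the base point and call its character $\chi$. Let $Y_N$ be the space of homomorphisms $A\to M_N(\C)$, based at $\chi I_N$. This sphere of characters can be contracted once there is room to use matrices.

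\begin{lem}\label{lem:null}
If $N\geq2^n$, then the map $\zeta\mapsto\chi_\zeta I_N$ is trivial in $\pi_{2n-1}(Y_N)$.
\end{lem}
\begin{proof}
Choose a path of unitaries $R_t\in M_2(\C)$ from $R_0=I$ to $R_1=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. Work on $(\C^2)^{\otimes(n-p)}$, with the factors indexed by $j>p$. For $j\leq p$ let $X_j(t,\zeta)=\zeta_jI$, and for $j>p$ let $X_j(t,\zeta)$ act in the $j$th factor as
\begin{equation*}
R_t\left[\begin{array}{cc}\zeta_j&0\\0&|\zeta_j|\end{array}\right].
\end{equation*}
These matrices commute, and $X_j(t,\zeta)$ is $|\zeta_j|$ times a unitary. So $z_j\mapsto X_j(t,\zeta)$, $x\mapsto0$ is a homotopy of maps $\Sp^{2n-1}\to Y_{2^{n-p}}$.

At $t=1$, the self-adjoint unitary $X=\mathrm{diag}(1,-1)^{\otimes(n-p)}$ commutes with $X_j(1,\zeta)$ for $j\leq p$ and anticommutes with it for $j>p$. The representations
\begin{equation*}
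z_j\mapsto(\cos s)X_j(1,\zeta),\qquad x\mapsto(\sin s)X,\qquad 0\leq s\leq\pi/2,
\end{equation*}
therefore contract the map at $t=1$ to a point.

At $t=0$, the map is the direct sum of $\chi_\zeta$ and characters $\chi_{f(\zeta)}$, where each $f$ replaces at least one coordinate by its modulus. Such a self-map $f$ of the sphere is not surjective, so it is null-homotopic. It follows that $\zeta\mapsto\chi_\zeta\oplus\chi I_{N-1}$ is freely null-homotopic, and hence trivial in $\pi_{2n-1}(Y_N)$. By symmetry, the same holds with $\chi_\zeta$ in any diagonal position. Finally, the diagonal map $\Sp^{2n-1}\to(\Sp^{2n-1})^N$ represents the sum of the $N$ coordinate inclusions, so $\zeta\mapsto\chi_\zeta I_N$ is a sum of trivial classes.
\end{proof}

A rational $\theta$-deformed sphere contains the matrices needed for this contraction over a small open set, and that is enough.

\begin{thm}\label{thm:exist}
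Suppose $n\geq2$, and let $N>2^n$ be odd. Let $\omega_{12}=\overline{\omega_{21}}=\exp(2\pi i/N)$, with all other entries of $\omega$ equal to $1$. Then every odd integer is the degree of an equivariant homomorphism $A\to C(\Sp^{2n}_\omega)$.
\end{thm}
\begin{proof}
Put $D=C(\Sp^{2n-1}_\omega)$ and $B=\Sigma D=C(\Sp^{2n}_\omega)$. A homomorphism $A\to B$ is a path of homomorphisms $\phi_s:A\to D$, $0\leq s\leq\pi$, whose endpoints are characters. It is equivariant exactly when $\phi_{\pi-s}=\alpha\phi_s\alpha$.

\vspace{.05in}
\noindent\textit{Step 1: one equivariant map.} In $D$, define $w_j=|z_j|^{1-N}z_j^N$ for $j=1,2$ by continuous functional calculus, and put $w_j=z_j$ for $j\geq3$. These elements are central, they are odd because $N$ is odd, and $\sum w_j^*w_j=1$. So $\zeta_j\mapsto w_j$ defines an equivariant homomorphism $\mu$ from $C(\Sp^{2n-1})$ to the center of $D$.

Choose an open ball $O\subset\Sp^{2n-1}$ on whose closure $\zeta_1$ and $\zeta_2$ have positive real part. For $j=1,2$, choose $f_j\in C(\Sp^{2n-1})$ which equals $|\zeta_j|^{-1}(\zeta_j/|\zeta_j|)^{-1/N}$ on $O$. As multipliers of the ideal generated by $\mu(C_0(O))$, the elements $\mu(f_1)z_1$ and $\mu(f_2)z_2$ are unitaries with $N$th power $1$. They commute up to a primitive $N$th root of unity, so they generate a unital copy of $M_N(\C)$. Consequently $\mu$ extends to a homomorphism $E\to D$, where
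\begin{equation*}
E=C(\Sp^{2n-1})+C_0(O,M_N(\C)).
\end{equation*}

Homomorphisms $A\to E$ are maps $\Sp^{2n-1}\to Y_N$ whose values outside $O$ are scalar representations. The identity of $\Sp^{2n-1}$ is homotopic to a map $f$ which sends the complement of $O$ to the base point. So $\zeta\mapsto\chi_\zeta I_N$ may be deformed through scalar representations to $\zeta\mapsto\chi_{f(\zeta)}I_N$. Composing $f$ with the based null-homotopy of Lemma \ref{lem:null} continues this deformation to the constant map $\chi I_N$, without changing the values outside $O$.

Applying $\mu$, we obtain a path $\phi_s:A\to D$, $0\leq s\leq\pi/2$, from $\phi_0=\chi$ to the equivariant map $\phi_{\pi/2}$ given by $z_j\mapsto w_j$ and $x\mapsto0$. The rule $\phi_{\pi-s}=\alpha\phi_s\alpha$ extends it to an equivariant homomorphism $\Phi:A\to B$. Its degree is odd by Theorem \ref{thm:main}.

\vspace{.05in}
\noindent\textit{Step 2: changing the degree.} Degrees add when two paths are concatenated at a common character, since $\tK_0(\Sigma D)\cong K_0(SD)$ and concatenation induces addition on $K_0(SD)$. Reversing a path negates its degree, and a path of characters has degree $0$. So the degrees of loops based at $\chi$ form a subgroup $\Lambda\leq\Z$. It contains $\deg\Phi$, because the endpoints $\chi$ and $\chi\alpha$ of $\Phi$ may be joined through the characters $\chi_\zeta$.

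If $\ell:A\to B$ is such a loop, then the concatenation of $\ell$, $\Phi$, and $\alpha\ell\alpha$ is equivariant. Its degree is $\deg\Phi+2\deg\ell$, as both antipodal maps have degree $-1$. It remains to show that $\Lambda=\Z$. Since $\Lambda$ contains an odd number, it suffices to show that it contains a power of $2$.

\vspace{.05in}
\noindent\textit{Step 3: a loop of degree $\pm2^{n-p}$.} Put $l=n-1-p$ and $r=2^l$. Choose anticommuting self-adjoint unitaries $\sigma_1,\ldots,\sigma_{2l+1}\in M_r(\C)$ with scalar product. In coordinates $(\zeta,\eta)\in\C^p\oplus\R^{2l+1}$, define $\psi:A\to M_r(C(\Sp^{2n-2}))$ by
\begin{equation*}
z_j\mapsto\zeta_jI_r\ \ (j\leq p),\qquad z_j\mapsto0\ \ (j>p),\qquad x\mapsto\sum\eta_k\sigma_k .
\end{equation*}
The coefficients of $\psi(F_A)$ have size $2^{n+l}$, and their product $i^ps_1\cdots s_p\,g^{2l+1}\otimes\sigma_1\cdots\sigma_{2l+1}$ is a scalar. By Fact \ref{fact:abs}, $\psi(P_A)$ represents $2^{l+1}=2^{n-p}$ times a generator.

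If $p\geq1$, then $\psi$ takes the value $\chi I_r$ at some point. If $p=0$, then $l\geq1$, and the value $x\mapsto\sigma_1$ is connected to $\chi I_r$ in $Y_r$: first use $x\mapsto(\cos s)\sigma_1$, $z_1\mapsto(\sin s)\sigma_2$, and then move $\sigma_2$ to $I_r$ through unitaries. After a homotopy, we may therefore regard $\psi$ in both cases as a homomorphism into the unitization of $C_0(\R^{2n-2})\otimes M_r(\C)$, with value $\chi$ at infinity.

Let $\mathcal A$ be the rotation algebra generated by unitaries with $u_2u_1=\omega_{12}u_1u_2$. Its $K_1$ group is free on $[u_1]$ and $[u_2]$. Its $K_0$ group is free on $[1]$ and the class of a Rieffel projection
\begin{equation*}
Q=g_1(u_1)u_2+g_0(u_1)+u_2^*g_1(u_1),
\end{equation*}
where $g_0$ may be supported in an arc of angle less than $4\pi/N$ (\cite{ri81}, and the appendix of \cite{pi80}). The automorphism which negates $u_2$ sends $Q$ to $2g_0(u_1)-Q$, so $Q\leq2g_0(u_1)$. As $2r<N$, the projections $u_2^{2k}Qu_2^{-2k}$ for $0\leq k<r$ are then mutually orthogonal. Hence there is a nonunital embedding $\iota:M_r(\C)\to\mathcal A$ which sends a minimal projection to $Q$.

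By Lemma \ref{lem:model}, the $3$-sphere with phase $\omega_{12}$ is
\begin{equation*}
D_3=\{f\in C([0,1],\mathcal A):f(0)\in C^*(u_1),\ f(1)\in C^*(u_2)\}.
\end{equation*}
In the six term sequence of its ideal $C_0(\R)\otimes\mathcal A$, the index map $K_1(C^*(u_1)\oplus C^*(u_2))\to K_1(\mathcal A)$ is bijective. So the inclusion of this ideal identifies $K_1(D_3)$ with $K_0(\mathcal A)/\Z[1]$, which is generated by $[Q]$. Since $z_3,\ldots,z_n$ are central, $B=\Sigma^{2n-3}D_3$. By (\ref{eq:susp}), the inclusion
\begin{equation*}
C_0(\R^{2n-2})\otimes\mathcal A\ \subset\ SD\ \subset\ B
\end{equation*}
sends the product of $[Q]$ and a generator of $K_0(C_0(\R^{2n-2}))$ to a generator of $\tK_0(B)$. Composing $\psi$ with the unitization of $\mathrm{id}\otimes\iota$ thus gives a loop based at $\chi$ of degree $\pm2^{n-p}$.
\end{proof}

To reach codomains of other types, we adjoin generators.

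\begin{lem}\label{lem:join}
Let $\Phi':A'\to B'$ be an equivariant homomorphism of twisted spheres with $m=1$ and dimension $2q$, where $1\leq q\leq n$. Form $A$ and $B$ by adjoining commuting normal generators $z_{q+1},\ldots,z_n$ which anticommute with all the old generators. Then the types are unchanged, and there is an equivariant homomorphism $\Phi:A\to B$ with $\deg\Phi=\deg\Phi'$.
\end{lem}
\begin{proof}
Use Lemma \ref{lem:model} for $B'$ and $B$, writing $V=V'\oplus\C^{n-q}$ and $T'\subset T$. Each $f\in B'$ extends to an element $\widehat f(v',v'')=|v'|f(v'/|v'|)$ of $B$. For $j>q$, conjugation by $u_j$ negates each generator of $T'$, so $u_jf(v')u_j^*=f(-v')$. Thus $\widehat f$ anticommutes with $z_j$ whenever $f$ is odd. It follows that we may define an equivariant $\Phi$ by sending each old generator $y$ to $\widehat{\Phi'(y)}$ and each new generator to itself.

The quotient maps which kill the new generators intertwine $\Phi$ and $\Phi'$. By the classification of solutions of (\ref{eq:car}), they send $[P_A]$ to $2^{n-q}[P_{A'}]$ and $[P_B]$ to $2^{n-q}[P_{B'}]$. So the degrees agree.
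\end{proof}

\begin{cor}\label{cor:all}
Let $\mathcal D(p,q)$ be the set of degrees of equivariant homomorphisms from algebras of type $p$ to algebras of type $q$, in dimension $2n$ and with arbitrary parameters.
\begin{enumerate}
\item $\mathcal D(0,0)=\{\pm1\}$, and $\mathcal D(1,1)=2\Z+1$.
\item If $q\leq1$ and $p\neq q$, then $\mathcal D(p,q)$ is empty.
\item If $q\geq2$ and $p\leq q$, then $\mathcal D(p,q)=2\Z+1$. All these degrees occur for a single pair of algebras whose parameters are roots of unity.
\item If $p>q\geq2$, then no equivariant homomorphism exists when the parameters of the codomain are roots of unity.
\end{enumerate}
\end{cor}
\begin{proof}
All the restrictions come from Theorems \ref{thm:main} and \ref{thm:obstruct}. The identity and $\alpha$ have degrees $1$ and $-1$. For $p=q\geq1$ and $k$ odd, replacing $\zeta_1$ by $|\zeta_1|^{1-k}\zeta_1^k$ gives an odd self-map of $\Sp^{2q}$ of degree $k$, to which we apply Lemma \ref{lem:join}. For $p<q$ and $q\geq2$, apply Theorem \ref{thm:exist} in dimension $2q$, and then Lemma \ref{lem:join}.
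\end{proof}

Theorem \ref{thm:table} consists of the cases $p,q\in\{0,n\}$, all of which are covered by (1)--(3). For mixed sign patterns, the corollary is complete when the parameters are roots of unity. We have not decided whether equivariant maps exist when $p>q\geq2$ and some phase among $z_1,\ldots,z_q$ in the codomain is not a root of unity. Any such map has odd degree, but the finite-dimensional representations used in Lemma \ref{lem:detect} are no longer available.

\end{document}
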